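# Primitive elements and the number of generators for fields with noncommuting operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pogudin proved a primitive element theorem for fields of characteristic zero with independent commuting derivations and automorphisms. We replace commutativity by a growth condition, and we allow Moosa–Scanlon operators and positive characteristic. The results cover finite-dimensional Lie algebras of derivations and all finitely generated automorphism groups of subexponential growth. We also remove the algebraicity hypothesis and determine the least number of generators exactly. This gives a necessary and sufficient condition for a primitive element to exist. Some growth condition is needed: the primitive element theorem fails for the metabelian group $\mathbb Z\wr\mathbb Z$.

## 1. Introduction

### 1.1 Known results

Kolchin [K1] and Cohn [C] proved primitive element theorems for differential and difference fields whose operators act nondegenerately on the base field. Seidenberg [S] and Kolchin [K2] treated derivations in positive characteristic, again under a hypothesis on the base field. In characteristic zero Pogudin removed this hypothesis, first for one derivation [P1] and then as follows.

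**Theorem (Pogudin [P2]).** *Let $E/F$ be an extension of fields of characteristic zero with finitely many commuting derivations $\delta_i$ and automorphisms $\sigma_j$. Suppose that the $\delta_i$ are linearly independent over $E$ and that the $\sigma_j$ are multiplicatively independent on $E$. If $E=F\langle a_1,\dots,a_n\rangle$ and each $a_i$ satisfies a nonzero difference-differential equation over $F$, then $E=F\langle b\rangle$ for some $b$.*

This is the strongest previous result that I know of. Pogudin remarks that he knows no analogue for the operators of Moosa and Scanlon [MS]. Lamont [L] shows that the theorem does not carry over unchanged to positive characteristic.

### 1.2 Setting

Let $k\subset F\subset E$ be fields, with $k$ infinite. In characteristic zero one may take $k=\mathbb Q$. An *operator* is a $k$-linear map $E\to E$. Products of operators are compositions, and elements of $E$ act by multiplication. Thus $(wx)(y)=w(xy)$ for an operator $w$ and $x,y\in E$.

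A *Leibniz space* is the $k$-span $C$ of a given sequence of operators $\theta_1,\dots,\theta_q$ that preserve $F$ and satisfy
$$\theta_i(xy)=\sigma_i(x)\theta_i(y)+\sum_{l<i}\theta_{il}(x)\theta_l(y).\tag{1}$$
Here $\theta_{il}\in C$, and the $\sigma_i\in C$ are field endomorphisms, called the *diagonal endomorphisms*. We call $C$ *inversive* if $1\in C$ and each $\sigma_i$ has an inverse in $C$.

Examples are a sequence of endomorphisms, the pair $(1,\delta)$ for a derivation $\delta$, and a truncated Hasse–Schmidt derivation. More generally, let $B$ be a finite-dimensional commutative $k$-algebra with all residue fields equal to $k$, as in [MS, Assumptions 4.1]. The coordinates of a $k$-algebra homomorphism $E\to E\otimes_kB$ satisfy (1), in any basis adapted to a composition series of $B$. So Moosa–Scanlon operators are included.

Fix an inversive Leibniz space $C$. Let $C^N$ be the $k$-span of the products of $N$ elements of $C$, and put
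$$R_N=EC^N,\qquad R=\bigcup_NR_N,\qquad m(N)=\dim_ER_N .$$
For a tuple $a$, write $C^N(a)$ for the set of values $\theta(a_i)$ with $\theta\in C^N$, and put $F\langle a\rangle=\bigcup_NF(C^N(a))$. We assume that $E=F\langle a\rangle$ with $a=(a_1,\dots,a_n)$. Let $\mu=\mu(E/F)$ be the least length of such a generating tuple.

Call $C$ *standard* if it is spanned by

- a finite symmetric set $S\ni1$ of automorphisms, generating a group $G\subset\operatorname{Aut}(E)$, and
- $s\ge0$ derivations $\delta_1,\dots,\delta_s$, linearly independent over $E$, such that $[\delta_i,\delta_j]$ and $g\delta_ig^{-1}$ lie in $\sum_lF\delta_l$ for all $g\in G$.

If $s>0$, this definition also requires characteristic zero.

We use two conditions.

**(G)** Either $\log m(N)=o(N^{1/3})$, or $C$ is standard and $G$ has subexponential growth.

**(I)** For every $N$, elements of $C^N$ that are linearly independent over $F$ remain so over $E$.

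Condition (G) holds whenever $m(N)$ grows polynomially, and in particular whenever the operators commute. Every standard $C$ satisfies (I), by Lemma 2 below.

Under (I), choose an $E$-basis $\theta_1,\dots,\theta_{m(N)}\in C^N$ of $R_N$. It is also an $F$-basis of $FC^N$. An *equation of order at most $N$* for a tuple $y$ is a polynomial over $F$ vanishing at the point $(\theta_j(y_i))_{i,j}$. The equation is *separable* if its gradient at this point is nonzero. If $E/F$ is separable, for instance in characteristic zero, a tuple with a nonzero equation also has a separable one. Call $E/F$ *pure* if it is generated by a tuple with no nonzero equation.

### 1.3 Results

**Theorem A.** *Assume (G) and (I), and that $R$ has no zero divisors. If each $a_i$ satisfies a separable equation over $F$, then $E=F\langle b\rangle$ for some $b$.*

The hypotheses on the operators hold for every standard $C$ with $G$ left-orderable and of subexponential growth, for example torsion-free nilpotent. Pogudin's theorem is the case in which all the operators commute. The hypotheses also hold in any characteristic for commuting derivations and automorphisms whose monomials $\delta^\alpha\sigma^\beta$ are linearly independent over $E$.

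For a finitely generated field extension $L/F$, put $\rho(L/F)=\dim_L\Omega_{L/F}$. This is the transcendence degree if $L/F$ is separable. Define
$$t(N)=\rho\big(F(C^N(a))/F\big),\qquad h=\liminf_{M\to\infty}\frac1M\sum_{N=1}^M\frac{t(N)}{m(N)} .$$

**Theorem B.** *Assume (G).*

1. *We have $\mu\le\lfloor2h\rfloor+1$. Moreover $\mu\le\lfloor h\rfloor+1$ in each of the following cases: the characteristic is zero; $C$ is standard with $s=0$; (I) holds and $R$ has no zero divisors.*
2. *If (I) holds, then $h$ does not depend on $a$, and $h\le\mu$. If also $E/F$ is separable, then $h=\mu$ if and only if $E/F$ is pure.*

*Consequently, for a separable extension satisfying (G) and (I), in any of the three cases of part 1,*
$$\mu=\begin{cases}h&\text{if }E/F\text{ is pure},\\ \lfloor h\rfloor+1&\text{otherwise.}\end{cases}$$
*Such an extension has a primitive element if and only if $h<1$ or it is pure on one generator.*

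Section 6 uses this to compute $\mu$ in Pogudin's setting without his independence and algebraicity hypotheses.

The upper bounds come from the next theorem, which needs no growth or invertibility hypothesis. "General" means "in a nonempty Zariski open set".

**Theorem C.** *Let $D$ be a Leibniz space, $u\in E^\nu$ and $r\ge1$. Put*
$$m=\dim_E\big(ED|_{k[u]}\big),\qquad \rho=\rho\big(F(D(u))/F\big).$$
*For general $P_1,\dots,P_r\in k[X_1,\dots,X_\nu]$ of degree at most $2m-1$, the tuple $b=(P_1(u),\dots,P_r(u))$ has the following properties.*

1. *Suppose that $\rho<rm$, and that either the characteristic is zero or $D$ is given by a sequence of endomorphisms. Then some diagonal endomorphism $\sigma$ satisfies $\sigma(u_l)\in F(D(b))$ for all $l$.*
2. *Suppose that $2\rho<rm$. Then for each $l$, some diagonal endomorphism $\sigma$ satisfies $\sigma(u_l)\in F(D(b))$.*

Finally, (G) cannot be replaced by amenability, or even by solvability.

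**Theorem D.** *There is a field $E\supset\mathbb Q$ with a faithful action of $G=\mathbb Z\wr\mathbb Z$ with the following properties. It is generated by two orbits, and every $b\in E$ satisfies $g(b)=b$ for some $g\ne1$. But it is not generated by one orbit.*

### 1.4 Sources of ideas

Differentiating a relation with respect to indeterminate coefficients is Kolchin's method. Applying it to a polynomial in the generators is Pogudin's idea. Recovering the support of a functional from its moments through multiplication matrices is the multivariate Prony method; see [M]. Theorem B is modelled on Krieger's generator theorem [Kr]. Corollary 4(a) is an algebraic counterpart of the probabilistic Takens theorem [BGS], in which the same degree bound occurs. The proofs below do not rely on any of these results.

## 2. Preliminaries

Sums and products of Leibniz spaces are Leibniz spaces. For a sum, concatenate the sequences. For a product, order the $\theta_i\theta'_j$ lexicographically; the diagonal endomorphisms are then the $\sigma_i\sigma_j'$. In particular each $C^N$ is an inversive Leibniz space.

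Let $D$ be a Leibniz space. By (1), $ED$ is stable under right multiplication by $E$. Hence $R_MR_N\subset R_{M+N}$, and $R$ is a ring. Also, $D$ maps $F[u]$ into $F[D(u)]$. Applying (1) to $x\cdot x^{-1}$ and using induction on $i$ shows that $D$ maps $F(u)$ into $F(D(u))$. So $F\langle u\rangle$ is stable under $C$.

**Lemma 1.** *Let $A\subset E$ be a $k$-subalgebra.*

*(a) The common kernel of $I=\{w\in ED:w|_A=0\}$ is a subfield of $E$.*

*(b) Every nonzero $E$-subspace $V\subset ED|_A$ stable under right multiplication by $A$ contains the restriction of a diagonal endomorphism.*

*Proof.* (a) We claim that the common kernel is $\{x:Ix\subset I\}$. If $Ix\subset I$, evaluation at $1$ shows that $I$ kills $x$. Conversely, suppose $I$ kills $x$. For $w\in I$ and $y\in A$ we have $wy\in I$, so $(wx)(y)=(wy)(x)=0$. Thus $wx\in I$.

The set $\{x:Ix\subset I\}$ is a ring. It is a field because $I$ is finite-dimensional, so that $Ix\subset I$ and $x\ne0$ imply $Ix=I$.

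(b) Let $W_i=\sum_{l\le i}E\theta_l|_A$. Take the least $i$ for which there is a nonzero $w\in V\cap W_i$. For $x\in A$, (1) gives $wx-\sigma_i(x)w\in V\cap W_{i-1}=0$. Evaluating at $1$ gives $w=w(1)\sigma_i|_A$. ∎

For standard $C$, write $\delta^\alpha=\delta_1^{\alpha_1}\cdots\delta_s^{\alpha_s}$, and let $|g|$ be the word length with respect to $S$.

**Lemma 2.** *Let $C$ be standard.*

*(a) Suppose the $\delta_l$ are $E$-linearly independent on a $k$-subalgebra $A$, and $g_1,\dots,g_q\in G$ have distinct restrictions to $A$. Then the $\delta^\alpha g_i|_A$ are $E$-linearly independent.*

*(b) The $\delta^\alpha g$ with $|\alpha|+|g|\le N$ form an $F$-basis of $FC^N$ and an $E$-basis of $R_N$. Hence (I) holds and $m(N)\le(N+1)^s|S^N|$. If $G$ is left-orderable, then $R$ has no zero divisors.*

*Proof.* (a) Suppose $\sum_iw_ig_i|_A=0$ with $w_i\in\sum_\alpha E\delta^\alpha$. For $x\in A$,
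$$(w_ig_i)x-g_i(x)w_ig_i=[w_i,g_i(x)]\,g_i ,$$
and the commutator has lower order than $w_i$. So $w_ig_i|_A$ lies in the generalized eigenspace with character $g_i|_A$ for right multiplication by $A$. These characters are distinct, so each $w_i$ vanishes on $g_i(A)$.

Suppose $w_i$ has a nonzero top-degree form $p$, of degree $e$. Its $e$-fold commutator with $x\in g_i(A)$ is multiplication by $e!\,p(\delta_1(x),\dots,\delta_s(x))$, which must therefore be zero. Since $g_i$ normalizes $\sum_lE\delta_l$, the $\delta_l$ are independent on $g_i(A)$. The vectors $(\delta_l(x))_l$ thus form a $k$-subspace spanning $E^s$, and such a subspace is Zariski dense. So $p=0$, a contradiction.

(b) The commutation rules show that these operators span $FC^N$, and (a) with $A=E$ shows that they are independent. The ring $U=\bigoplus_\alpha E\delta^\alpha$ has no zero divisors, because its associated graded ring is a polynomial ring. The ring $R=\bigoplus_gUg$ is a skew group ring over $U$. The last claim follows from the unique product property of left-orderable groups. ∎

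We use two facts about $\rho$.

- If $L=F(z_1,\dots,z_q)$, the gradients at $z$ of the polynomials over $F$ vanishing at $z$ span a space of dimension $q-\rho(L/F)$. This is the usual presentation of $\Omega_{L/F}$.
- If $K\subset L$, then $\rho(K/F)\le\rho(L/F)$. Indeed, adjoining one element adds one generator and at most one relation to the module of differentials.

## 3. Proof of Theorem C

**Setup.** Take indeterminates $\lambda_{i\alpha}$ for $1\le i\le r$ and $|\alpha|\le2m-1$. Put $\tilde E=E(\lambda)$ and $P_i=\sum_\alpha\lambda_{i\alpha}X^\alpha$. For $\theta\in D$, let $\hat\theta$ be the $\tilde E$-linear functional on $\tilde E[X]$ with $\hat\theta(X^\alpha)=\theta(u^\alpha)$. Put
$$K=F(\lambda)\big(\hat\theta(P_i):\theta\in D,\ 1\le i\le r\big)\subset F(D(u))(\lambda).$$

It suffices to prove both assertions with $K$ in place of $F(D(b))$. Indeed, suppose $x\in E\cap K$. Then $g_2x=g_1$ with $g_1,g_2\in F[\lambda,\hat\theta(P_i)]\subset E[\lambda]$ and $g_2\ne0$. Since $k$ is infinite, a general specialization of $\lambda$ in $k$ keeps $g_2$ nonzero. By $k$-linearity it sends $\hat\theta(P_i)$ to $\theta(b_i)$. So $x\in F(D(b))$.

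From the sequence defining $D$, delete each term whose restriction to $k[u]$ lies in the $E$-span of the earlier restrictions. Call the remaining terms $\vartheta_1,\dots,\vartheta_m$, and let $\tau_1,\dots,\tau_m$ be their diagonal endomorphisms. Let $W=\bigoplus_j\tilde E\hat\vartheta_j$. By (1), $W$ is a module over $\tilde E[X]$ under $(\eta f)(g)=\eta(fg)$, and
$$\hat\vartheta_jX_l\in\tau_j(u_l)\hat\vartheta_j+\sum_{j'<j}\tilde E\hat\vartheta_{j'} .\tag{2}$$

The common kernel of $W$ is an ideal of codimension $m$ in $\tilde E[X]$. The quotient is spanned by monomials of degree less than $m$, because its degree filtration increases strictly until it stabilizes. Hence each $\eta\in W$ is determined by its values on these monomials, and $\eta\tilde E[X]$ is spanned by the $\eta X^\alpha$ with $|\alpha|<m$. Put
$$W_K=\{\eta\in W:\eta(X^\alpha)\in K\text{ for }|\alpha|<m\}.$$
The rank of a matrix does not change under field extension, so
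$$K\text{-linearly independent elements of }W_K\text{ are }\tilde E\text{-linearly independent.}\tag{3}$$

**Functionals with values in $K$.** Let
$$J=\Big\{\eta\in\bigoplus_jK\hat\vartheta_j:\ \eta(X^\alpha)\in K\text{ for }|\alpha|\le2m-1\Big\}.$$
We claim that $\dim_KJ\ge m-\rho/r$.

Put $z_{ij}=\hat\vartheta_j(P_i)$. By monotonicity, $\rho(F(\lambda,z)/F(\lambda))\le\rho$. So the gradients $\xi=(\partial\Phi/\partial Z_{ij}(\lambda,z))_{i,j}$ of the polynomials $\Phi\in F[\lambda,Z]$ with $\Phi(\lambda,z)=0$ span a $K$-space of dimension at least $rm-\rho$. Differentiating the identity $\Phi(\lambda,z)=0$ in $E[\lambda]$ with respect to $\lambda_{i\alpha}$ gives
$$\sum_j\xi_{ij}\,\hat\vartheta_j(X^\alpha)=-\frac{\partial\Phi}{\partial\lambda_{i\alpha}}(\lambda,z)\in K .$$
Thus $\xi\mapsto(\sum_j\xi_{ij}\hat\vartheta_j)_i$ embeds the span of the gradients in $J^r$. This proves the claim.

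**Part 1.** By the claim there is a nonzero $\eta\in J$. Choose a basis of $Q=\eta\tilde E[X]$ among the $\eta X^\alpha$ with $|\alpha|<m$. All $\eta X^\alpha$ with $|\alpha|\le m$ lie in $W_K$. By (3), the matrix $T_l$ of $X_l$ acting on $Q$ therefore has entries in $K$.

The $T_l$ commute. By (2) they are simultaneously triangularizable over $\tilde E$, with joint eigenvalues among the points $\tau_j(u)\in E^\nu$. Let $\sigma(u)$ be one that occurs.

The number $P_1(\sigma(u))=\hat\sigma(P_1)$ lies in $K$. So the generalized eigenspace $Q'\ne0$ of $P_1(T_1,\dots,T_\nu)$ for this eigenvalue is defined over $K$. It is stable under every $T_l$. The coefficients of $P_1$ are indeterminates, so $P_1$ takes distinct values at distinct points of $E^\nu$. Hence the only eigenvalue of $T_l$ on $Q'$ is $\sigma(u_l)$.

In characteristic zero, it follows that
$$\sigma(u_l)=\operatorname{tr}(T_l|_{Q'})/\dim Q'\in K .$$
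If $D$ is given by endomorphisms, the action in (2) is diagonal. Then $T_l|_{Q'}$ is a scalar matrix over $K$, and again $\sigma(u_l)\in K$.

**Part 2.** Now $\dim_KJ>m/2$. Both $J$ and $JX_l$ lie in $W_K$, and $\dim_KW_K\le m$ by (3). So the map $(\eta,\eta')\mapsto\eta X_l-\eta'$ on $J\oplus J$ has a nonzero kernel. This gives a nonzero $\eta\in J$ with $\eta X_l\in J$.

Write $\eta=\sum_{j'\le j}\xi_{j'}\hat\vartheta_{j'}$ with $\xi_j\in K^\times$. By (2), the coefficient of $\hat\vartheta_j$ in $\eta X_l$ is $\xi_j\tau_j(u_l)$. This coefficient lies in $K$, so $\tau_j(u_l)\in K$. ∎

### First consequences

Put
$$A_j=F[C^j(a)],\qquad f_j(N)=\dim_E\big(R_N|_{A_j}\big).$$
The number $f_j(N)$ is nondecreasing in both arguments, and $1\le f_j(N)\le m(N)$. By Lemma 1(a), no nonzero element of $R$ vanishes on all the $A_j$. So for fixed $N$, we have $f_j(N)=m(N)$ when $j$ is large.

**Lemma 3.** *Let $r\ge1$. If $2t(N+j)<rf_j(N)$ for some $N,j$, then $\mu\le r$. In characteristic zero, or if $C$ is standard with $s=0$, the inequality $t(N+j)<rf_j(N)$ suffices.*

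*Proof.* Let $u$ consist of $a$, the values on $a$ of a basis of $C^j$, and finitely many elements of $F$. Since $R_N$ is finite-dimensional, the elements of $F$ can be chosen so that $\dim_E R_N|_{k[u]}=f_j(N)$. Also $F(C^N(u))=F(C^{N+j}(a))$.

Theorem C with $D=C^N$ gives $b\in E^r$ such that each $a_i$ is sent into $F\langle b\rangle$ by a diagonal endomorphism. Its inverse lies in $C^N$ and so preserves $F\langle b\rangle$. Thus $E=F\langle b\rangle$. ∎

**Corollary 4.** *(a) Let $\operatorname{char}k=0$, and let $X$ be an irreducible variety of dimension $d$ with $k(X)=k(u)$. Let $\theta$ be a nonzero $k$-derivation of $k(X)$, or the pullback by a dominant rational self-map of infinite order. Then for $f=P(u)$, with $P$ general of degree at most $2d+1$,*
$$k(X)=k\big(f,\theta(f),\dots,\theta^d(f)\big).$$

*(b) If $E/F$ is separable of finite transcendence degree and $\dim_ER=\infty$, then $E/F$ has a primitive element. Neither (G) nor (I) is needed.*

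*Proof.* (a) Take $F=k$ and let $D$ be spanned by $1,\theta,\dots,\theta^d$. Then $\rho=d$, and $m=d+1$ by Lemma 2(a) or by the independence of characters. For a derivation, the only diagonal endomorphism is the identity, and Theorem C(1) gives the result.

For a self-map, Theorem C(1) shows that the right-hand side contains $\theta^i(k(X))$ for some $i\le d$. The extension $k(X)/\theta^d(k(X))$ is finite and separable, so it has finitely many proper intermediate fields. Each meets the space of polynomials in $u$ of degree at most $2d+1$ in a proper $k$-subspace. A general $f$ lies in none of them, which proves (a).

(b) The function $t$ is bounded, while $f_j(N)$ takes arbitrarily large values. Apply Lemma 3. ∎

For one derivation and $n$ generators, the construction in [P2, §5] gives degree $(2d+2)^n$. The bound $2d+1$ has the optimal order of magnitude. Indeed, consider $k(x,c_1,\dots,c_{d-1})$ with $\theta=\partial/\partial x$. A polynomial $f$ of degree $q$ has $\theta^q(f)\in k$, so it can be primitive only if $q\ge d$.

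## 4. Using the growth condition

To apply Lemma 3, we need $j$ large enough for $A_j$ to distinguish many operators. But increasing $j$ also increases $t(N+j)$. This section shows that under (G) the two effects can be balanced.

Call $i$ an *$N$-jump* if some $w\in R_N$ vanishes on $A_i$ but not on $A_{i+1}$. If a nonzero element of $R_N$ vanishes on $A_j$, then there is an $N$-jump $i\ge j$.

**Lemma 5.** *Let $i$ be an $N$-jump.*

*(a) If $i\ge1$, then $i-1$ is an $(N+1)$-jump.*

*(b) $f_{i+1}(M+2N)\ge2f_i(M)$ for all $M\ge0$.*

*Proof.* Let $I=\{w\in R_N:w|_{A_i}=0\}$.

(a) The common kernel of $I$ is a field that contains $F$ but not $A_{i+1}$. So there are $w\in I$, $\theta\in C$ and $x\in C^i(a)$ with $w(\theta(x))\ne0$. The operator $w\theta\in R_{N+1}$ vanishes on $A_{i-1}$ but not on $A_i$.

(b) Choose $x\in A_{i+1}$ not killed by $I$. Then $(Ix)|_{A_i}$ is nonzero and stable under right multiplication by $A_i$. By Lemma 1(b), there are $w\in I$ and a diagonal endomorphism $\sigma$ of $C^N$ with $w(xy)=\sigma(y)$ for all $y\in A_i$. So $v=\sigma^{-1}w\in R_{2N}$ satisfies
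$$v(y)=0,\qquad v(xy)=y\qquad(y\in A_i).$$

Consider the restriction map $R_{M+2N}|_{A_{i+1}}\to R_{M+2N}|_{A_i}$. Its image has dimension at least $f_i(M)$. Its kernel contains $R_Mv|_{A_{i+1}}$. That space also has dimension at least $f_i(M)$, because $(w'v)(xy)=w'(y)$ for $w'\in R_M$ and $y\in A_i$. ∎

We also need an averaging estimate. Telescoping gives
$$\sum_{N=j}^M\log\frac{m(N)}{m(N-j)}\le j\log m(M).$$
Suppose $j=j(M)$ satisfies $j\cdot(1+\log m(M))=o(M)$, and fix $\varepsilon>0$. Then
$$m(N)\le(1+\varepsilon)\,m(N-j)\quad\text{for all but }o(M)\text{ of the integers }N\le M.\tag{4}$$
Under (G) we have $\log m(M)=o(M)$, so (4) applies to every fixed $j$. In particular, for fixed $j$ and $\varepsilon$, the ratios $m(N\pm j)/m(N)$ are within $\varepsilon$ of $1$ on a set of $N$ of density one.

**Proposition 6.** *Assume (G), and let $\gamma>h$. Then $t(N+j)<\gamma f_j(N)$ for some $N,j$.*

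*Proof.* **Step 1.** Suppose there is a function $j=j(M)$ as in (4) such that, for large $M$, restriction to $A_j$ is injective on $R_M$.

Choose $\gamma'$ with $h<\gamma'<\gamma$. By the definition of $h$ and Markov's inequality, there are $c>0$ and infinitely many $M$ such that at least $cM$ of the integers $N\le M$ satisfy $t(N)<\gamma'm(N)$. By (4), for such an $M$ that is large enough, one of these integers also satisfies $N\ge j$ and $\gamma'm(N)\le\gamma m(N-j)$. Then
$$t(N)<\gamma m(N-j)=\gamma f_j(N-j),$$
as required.

**Step 2.** Suppose $\log m(N)=o(N^{1/3})$. We show that Step 1 applies with $j=\lceil\sqrt M\rceil$. Clearly $j\cdot(1+\log m(M))=o(M)$.

If a nonzero element of $R_M$ vanishes on $A_j$, there is an $M$-jump $i\ge j$. By Lemma 5(a), the $j$ integers $i-j+1,\dots,i$ are all $2M$-jumps. Applying Lemma 5(b) to each in turn gives
$$m(4Mj)\ge f_{i+1}(4Mj)\ge2^j .$$
This is impossible for large $M$, since $\log m(4Mj)=o(\sqrt M)$.

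**Step 3.** Suppose $C$ is standard and $G$ has subexponential growth. If restriction to some $A_j$ is injective on all of $R$, then Step 1 applies with this constant $j$. Otherwise there are arbitrarily large integers that are $N$-jumps for some $N$.

Choose $j_0$ such that the $\delta_l$ are independent on $A_{j_0}$. The element $\delta^\alpha g(a_i)$ depends only on $i$, $\alpha$ and $g|_{A_{j_0}}$. So Lemma 2 gives
$$t(N)\le nf_{j_0}(N)\quad\text{for all }N.$$

Choose $e$ with $2n<\gamma2^e$. Apply Lemma 5(b) at $e$ distinct jumps beyond $j_0$. This gives $j$ and $c$ with $f_j(N+c)\ge2^ef_{j_0}(N)$ for all $N$. Since $f_{j_0}\le m$ grows subexponentially, some $N$ satisfies $f_{j_0}(N+c+j)\le2f_{j_0}(N)$. For this $N$,
$$t(N+c+j)\le2nf_{j_0}(N)<\gamma f_j(N+c).\qquad∎$$

## 5. Proofs of Theorems A and B

Assume (G) throughout this section. The upper bounds are vacuous if $h=\infty$, so let $h$ be finite.

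Apply Proposition 6 and Lemma 3 with $r=\lfloor2h\rfloor+1$ and $\gamma=r/2$. This gives $\mu\le\lfloor2h\rfloor+1$. Taking $r=\gamma=\lfloor h\rfloor+1$ gives $\mu\le\lfloor h\rfloor+1$ in characteristic zero, and for standard $C$ with $s=0$.

From now on assume (I) as well.

### 5.1 Linearized equations

For $y\in E^q$, put $t_y(N)=\rho(F(C^N(y))/F)$. The *linearization* of an equation $\Phi$ for $y$ of order at most $N$ is
$$\Big(\sum_j\frac{\partial\Phi}{\partial Z_{ij}}\,\theta_j\Big)_{1\le i\le q}\in R_N^q,$$
where the derivatives are evaluated at $(\theta_j(y_i))_{i,j}$. Let $\mathcal L_N(y)$ be the $E$-span of these linearizations. Then
$$t_y(N)=q\,m(N)-\dim_E\mathcal L_N(y).\tag{5}$$

**Lemma 7.** $R_M\mathcal L_N(y)\subset\mathcal L_{M+N}(y)$.

*Proof.* Extend all operators $\epsilon$-linearly to $E[\epsilon]$, where $\epsilon^2=0$. Rule (1) remains valid. Regard an equation $\Phi$ as the map $x\mapsto\Phi((\theta_j(x_i))_{i,j})$ from $E[\epsilon]^q$ to $E[\epsilon]$. Its linearization $(w_i)$ is characterized by
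$$\Phi(y+\epsilon v)=\epsilon\sum_iw_i(v_i)\qquad(v\in E^q).$$

Let $\theta\in C^M$. By (1) and (I), the map $\theta\circ\Phi$ is given by an equation for $y$ of order at most $M+N$. Applying $\theta$ to the displayed identity shows that its linearization is $(\theta w_i)$. The lemma follows, since $R_ME=R_M=EC^M$. ∎

### 5.2 Proof of Theorem B(2)

Let $y\in E^q$ be another generating tuple. For some $j$, the entries of $a$ lie in $F(C^j(y))$. Hence $t_a(N)\le t_y(N+j)$. By (4), for each $\varepsilon>0$,
$$\frac{t_a(N)}{m(N)}\le(1+\varepsilon)\frac{t_y(N+j)}{m(N+j)}$$
on a set of density one. Both ratios are bounded, by (5). Averaging, and then exchanging $a$ and $y$, shows that they give the same $h$.

By (5), $h\le q$. Thus $h\le\mu$. If $y$ has no nonzero equation, then $h=q$, and so $h=\mu$.

Now suppose $E/F$ is separable and not pure, and take $q=\mu$. Then some $\mathcal L_c(y)$ contains a vector with a nonzero coordinate $w$. Apply Lemma 1(b) with $A=E$ to the $E$-span of $wE$. It gives a diagonal endomorphism of $C^c$ of the form
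$$\sigma=\sum_{l=1}^ex_l'\,w\,x_l,\qquad x_l,x_l'\in E.$$
Since $\sigma^{-1}\in C^c$, we have $R_M\subset R_{M+c}\,\sigma\subset\sum_lR_{M+c}\,wx_l$. By Lemma 7,
$$m(M)\le e\dim_E(R_{M+c}\,w)\le e\dim_E\mathcal L_{M+2c}(y).$$
So $t_y(N)\le q\,m(N)-m(N-2c)/e$. By (4), $h\le q-1/e<\mu$. ∎

### 5.3 Operator rings without zero divisors

Suppose $R$ has no zero divisors, and put $\mathcal L=\bigcup_N\mathcal L_N(a)$. Choose a maximal set $Y\subset\{1,\dots,n\}$ such that no nonzero vector of $\mathcal L$ is supported in $Y$.

**Lemma 8.** *We have $h=|Y|$. If $E/F$ is separable, this is the greatest length of a tuple in $E$ with no nonzero equation.*

*Proof.* Deleting the coordinates in $Y$ is injective on $\mathcal L$. Hence $\dim\mathcal L_N(a)\le(n-|Y|)\,m(N)$.

By maximality, for each $i\notin Y$ there is $w^{(i)}\in\mathcal L$ supported in $Y\cup\{i\}$ with nonzero $i$-th coordinate. Choose $c$ such that all of them lie in $\mathcal L_c(a)$. Since $R$ has no zero divisors, the subspace $\sum_{i\notin Y}R_{N-c}\,w^{(i)}$ of $\mathcal L_N(a)$ has dimension $(n-|Y|)\,m(N-c)$. Now (4) and (5) give $h=|Y|$.

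If $E/F$ is separable, the tuple $(a_i)_{i\in Y}$ has no nonzero equation. Conversely, extend any $q$-tuple with no nonzero equation to a generating tuple $y$. Then $t_y(N)\ge q\,m(N)$, so $q\le h$. ∎

*Proof of Theorem A.* A separable equation for $a_i$ gives a nonzero vector of $\mathcal L$ supported in $\{i\}$. So $Y=\varnothing$ and $h=0$. Therefore $\mu\le\lfloor2h\rfloor+1=1$. ∎

*Proof of the remaining case of Theorem B(1).* Put $F'=F\langle a_i:i\in Y\rangle$. Conditions (G) and (I) hold for $E/F'$. Over $F'$, the space of linearizations for $a$ contains the $w^{(i)}$ and all vectors supported in $Y$. So it contains a nonzero vector supported in $\{i\}$ for every $i$. By Lemma 8, $E/F'$ has $h=0$, and hence has a primitive element. Thus $\mu(E/F)\le|Y|+1=h+1$. ∎

## 6. The complete answer for commuting operators

Let $E\ne F$ be a finitely generated extension of fields of characteristic zero with finitely many commuting derivations and automorphisms. We make no independence or algebraicity assumption.

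Let $\delta_1,\dots,\delta_s$ be a maximal $E$-linearly independent subset of the derivations. Write the others as $\delta_i=\sum_{j\le s}c_{ij}\delta_j$, and put $F_0=F(c_{ij})$. Write the group generated by the automorphisms in $\operatorname{Aut}(E)$ as $G=G_0\times T$, with $G_0$ free abelian and $T$ finite.

Let $d$ be the greatest number of elements $y_i\in E$ for which the family $\delta^\alpha g(y_i)$, with $\alpha\in\mathbb N^s$ and $g\in G_0$, is algebraically independent over $F$.

**Corollary 9.** *Suppose that $E$ is generated as a field over $F_0$ by an algebraically independent family $\delta^\alpha g(y_i)$, with $\alpha\in\mathbb N^s$, $g\in G$ and $1\le i\le q$, where $q\ge1$. Then $\mu=q=d/|T|$. In every other case,*
$$\mu=\big\lfloor d/|T|\big\rfloor+1 .$$

Pogudin's theorem is the case in which the given operators are independent and $d=0$.

*Proof.* Take commutators of $\delta_i=\sum_jc_{ij}\delta_j$ with the derivations, and conjugate it by the automorphisms. Independence shows that the $c_{ij}$ are constants. So $F_0$ is stable under all the operators.

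Let $C_0$ be spanned by $1,\delta_1,\dots,\delta_s$ and a basis of $G_0$ together with its inverses. Put $C=(kT)C_0$. Both spaces have polynomial growth. By Lemma 2, both satisfy (I), and the operator ring of $C_0$ has no zero divisors.

Choose a $T$-stable generating tuple containing the $c_{ij}$. It generates $E/F$ for both $C_0$ and $C$, with the same function $t$. Since $m_C(N)=|T|\,m_{C_0}(N)$ for $N\ge1$, Lemma 8 gives $h_C=d/|T|$.

Replacing $F$ by $F_0$ does not change $h_C$. Indeed, it changes $t$ by a bounded amount, and either $m_C(N)\to\infty$, or $s=0$ and $F_0=F$. Write $\mu_C$ for the number of generators with respect to $C$. Then
$$\mu_C(E/F_0)\le\mu\le\mu_C(E/F)\le\lfloor h_C\rfloor+1 .$$
If $E/F_0$ is not pure, Theorem B makes all four numbers equal. If $E=F_0$, then $h_C=0$ and $\mu=1$.

Otherwise $E/F_0$ is pure on generators $y_1,\dots,y_q$ with $q\ge1$, and $q=h_C\le\mu$. The matrix $(\delta_j\delta_l(y_1))_{j,l\le s}$ is a generic symmetric matrix, so it is invertible. The linear equations
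$$\delta_i\delta_l(y_1)=\sum_{j\le s}c_{ij}\,\delta_j\delta_l(y_1)\qquad(l\le s)$$
then show that the $c_{ij}$ lie in the field generated by $y_1$ under the original operators. Hence $y_1,\dots,y_q$ generate $E$ over $F$, and $\mu=q$. ∎

## 7. Limits of the theorems

### 7.1 Proof of Theorem D

Write $G=\Lambda\rtimes\langle\tau\rangle$, where $\Lambda=\bigoplus_{i\in\mathbb Z}\mathbb Ze_i$ and $\tau e_i\tau^{-1}=e_{i+1}$. Put $H=\bigoplus_{i>0}\mathbb Ze_i$.

The set $V=G/H$ is the disjoint union of the *levels* $V_l=\Lambda\tau^lH/H$, and $\tau V_l=V_{l+1}$. The group $\Lambda$ acts transitively on $V_l$, and every point of $V_l$ has stabilizer $\bigoplus_{i>l}\mathbb Ze_i$. In particular, $G$ acts faithfully on $V$.

Let $E=\mathbb Q(x_v,y_v:v\in V)$, with $G$ permuting the indices of the indeterminates. This field is generated by two orbits. Each of its elements involves finitely many levels, so it is fixed by $e_i$ for large $i$.

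Suppose the orbit of $b$ generates $E$. After translating $b$, we may assume that the highest level on which it depends is $0$. Then $H$ fixes $b$, so the orbit consists of the elements $b_v=g(b)$ for $v=gH\in V$.

Write $\Omega_{E/\mathbb Q}=\bigoplus_l\Omega_l$, where $\Omega_l$ has basis $dx_v,dy_v$ for $v\in V_l$. For $v\in V_l$, the differential $db_v$ has a nonzero component $\omega_v\in\Omega_l$ and no component at a higher level.

Identify $V_0$ with the free abelian group $\Lambda/H$, and give it a translation-invariant total order. For a nonzero $\omega\in\Omega_0$, consider the largest $v$ at which $\omega$ has a nonzero component in $E\,dx_v+E\,dy_v$. Call $v$ the *leading index* of $\omega$, and call that component its *leading term*.

For $v\in V_0$, the leading index of $\omega_v$ is $v+v_0$, where $v_0$ is that of $\omega_0$. These indices are distinct, which has two consequences.

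- The $\omega_v$ with $v\in V_0$ are linearly independent. Applying powers of $\tau$, the same holds at every level.
- A linear combination of the $\omega_v$, $v\in V_0$, with leading index $0$ has leading term proportional to that of $\omega_{-v_0}$. So $dx_0$ and $dy_0$ cannot both be such combinations.

On the other hand, the $db_v$ span $\Omega_{E/\mathbb Q}$. Write $dx_0=\sum_vc_v\,db_v$. By the first consequence, the highest level carrying a nonzero $c_v$ must be $0$. Taking components in $\Omega_0$ gives $dx_0=\sum_{v\in V_0}c_v\omega_v$. The same argument applies to $dy_0$. This contradicts the second consequence. ∎

The group $\mathbb Z\wr\mathbb Z$ is left-orderable, being an extension of one orderable group by another. By Lemma 2, this example satisfies every hypothesis of Theorem A except (G).

### 7.2 The standing hypotheses

*The field $k$ must be infinite.* Let $k=F=\mathbb F_p$, let $E$ be the perfect closure of $\mathbb F_p(x,y)$, and let $\sigma$ be the Frobenius automorphism. It has infinite order, and every $z\in E$ satisfies the separable equation $\sigma(z)-z^p=0$. But $F\langle b\rangle$ always has transcendence degree at most one.

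*Inversiveness is needed, even for commuting operators.* Let $E=\mathbb Q(z,x_i,y_i:i\ge0)$. Let $\sigma_1$ and $\sigma_2$ both send $x_i$ to $x_{i+1}$ and $y_i$ to $y_{i+1}$, with $\sigma_1(z)=z+1$ and $\sigma_2(z)=z$. The monomials in $\sigma_1,\sigma_2$ are distinct, and each of the generators $z,x_0,y_0$ satisfies an equation. However, every nontrivial monomial maps $E$ into $E'=\mathbb Q(z,x_i,y_i:i\ge1)$. So the field generated by $b$ lies in $E'(b)\ne E$.

### 7.3 Remaining questions

I do not know whether (G) can be weakened to $\log m(N)=o(N)$ for nonstandard Leibniz spaces. I also do not know whether, under (G), the bound $\lfloor2h\rfloor+1$ can always be replaced by $\lfloor h\rfloor+1$ in positive characteristic.
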